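# Near-optimal $d$-Galvin families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of $(n/d)$-subsets of $[n]$ is *$d$-Galvin* if, for every $A\subseteq[n]$ of size $n/2$, it contains a partition of $[n]$ in which each part has exactly half of its elements in $A$. Håstad, Lagarde and Swernofsky constructed such families of size $\tilde O(n^2d^9)$. We improve this to $O(n^{5/3}d^{1/3})$ for all $d$. For $d\ge n^{5/6}$ we obtain size $O(nd\log(n/d))$, which is optimal up to the logarithmic factor.

## 1. Introduction

Throughout, $d\ge2$, $2d\mid n$ and $m=n/d$. Logarithms are natural. A *colouring* is a function $f$ with values in $\{\pm1\}$, and $f(S)=\sum_{x\in S}f(x)$. A set $S$ is *balanced* if $f(S)=0$, and a colouring is balanced if its domain is. A family *handles* $f$ if some of its balanced members partition the domain of $f$.

Thus a family of $m$-subsets of $[n]$ is $d$-Galvin if it handles every balanced colouring of $[n]$. Let $g(n,d)$ be the minimum size of such a family.

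### Previous results

The case $d=2$ is Galvin's problem. Cyclic intervals give $g(n,2)\le n$. Linear lower bounds were proved for special $n$ in [5, 7, 9], and for all $n$ by Alon, Kumar and Volk [1]. These were sharpened by Hrubeš, Natarajan Ramamoorthy, Rao and Yehudayoff [11].

For general $d$, Håstad, Lagarde and Swernofsky [8] proved
$$d^2/2\le g(n,d)\le \tilde O(n^2d^9),$$
together with a counting lower bound of order at most $\sqrt n$. I know of no later paper improving their upper bound.

The closest later work concerns the balanced-chain set systems of Fabris, Limaye, Srinivasan and Yehudayoff [6], for which a polynomial bound was announced in [14]. A 1-balanced-chain system of size $s$ gives $g(n,d)\le s^2$ by taking differences of members. Since $s>n$, this bound is never below $n^2$.

### New results

Let $h(x)=-x\log x-(1-x)\log(1-x)$, and put
$$\theta_d=\frac{(d-1)\,h(1/d)}{2\log d}.$$
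We check in Section 8 that $1/2\le\theta_d<2/3$ and $\theta_d\to1/2$. For example, $\theta_3=0.579\ldots$

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n$ and $d$,*

$$g(n,d)\le C_\varepsilon\, nd\,m^{\theta_d+\varepsilon},\tag{A}$$

$$g(n,d)\le C_\varepsilon\big(nd\log m+n\,m^{9/2+\varepsilon}\big).\tag{B}$$

*Moreover, $g(n,d)\ge(\tfrac12-o(1))\,nd$ as $n\to\infty$, uniformly in $d$.*

**Corollary 2.**

1. *For all $d$, we have $g(n,d)=O(n^{5/3}d^{1/3})$. Consequently $\max_d g(n,d)=\Theta(n^2)$.*
2. *If $d\to\infty$, then $g(n,d)\le n^{3/2+o(1)}d^{1/2}$.*
3. *Fix $\gamma>9/11$, for instance $\gamma=5/6$. If $d\ge n^\gamma$, then*
$$(\tfrac12-o(1))\,nd\le g(n,d)\le O_\gamma\big(nd\log(n/d)\big).$$

The upper bounds are the main contribution. The lower bound is a short deduction from [11].

### Outline

Section 3 splits a set into a bounded number of parts with prescribed sums. It uses a second moment argument of the kind familiar from random number partitioning [3]. Section 4 places blocks on an expander, balances them by a flow, and splits each block. From [8] we borrow the use of random halves of buckets and of randomly permuted copies of a family.

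Taking $n$ permuted copies gives (A). For (B) we take far fewer copies, so every copy may have defective blocks. We repair the defects using a separate family which, for *every* balanced colouring, has many balanced sets through *every* point. That family is based on Galvin's discrete continuity argument.

## 2. Standard tools

**Sums of signs.** Let $Y$ be a sum of $s\ge1$ independent signs, each of mean $\mu$, where $|\mu|\le1/2$. For integers $y\equiv s\pmod 2$ with $|y|\le s$,
$$(2s)^{-1/2}e^{-2(y-\mu s)^2/s}\le\Pr(Y=y)\le O(s^{-1/2}).\tag{1}$$
The upper bound follows from Stirling's formula. The lower bound follows from $\binom sj\ge(2s)^{-1/2}e^{sh(j/s)}$ and the relative entropy bound $D(\alpha\|p)\le(\alpha-p)^2/(p(1-p))$.

If $\mu=0$, averaging $\mathbb E e^{tY}\le e^{t^2s/2}$ over a centred Gaussian $t$ of variance $1/(2s)$ gives
$$\mathbb E\,e^{Y^2/(4s)}\le\sqrt2.\tag{2}$$

A uniform colouring of $[n]$ is balanced with probability at least $1/(n+1)$. So conditioning on balance multiplies probabilities by at most $n+1$.

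**Expanders.** A multigraph on $V$ has *expansion $c$* if at least $c|X|$ edges leave every $X\subseteq V$ with $|X|\le|V|/2$. We use two known facts; see [10].

* **(E1)** There is an absolute constant $\Delta$ such that, for every $N$, some loopless multigraph on $N$ vertices has maximum degree at most $\Delta$ and expansion $3$. (Take bounded-degree expanders and repeat their edges.) We fix this $\Delta$.
* **(E2)** For every prime $p$, the graph on $\mathbb F_p$ with edges $\{b,b+1\}$ and, for $b\neq0$, $\{b,b^{-1}\}$ has expansion at least an absolute positive constant.

**Lemma 3 (flows).** *Suppose a multigraph on $V$ has expansion $1$. Let $(\delta_v)_{v\in V}$ be integers with sum $0$, and let $R=\max|\delta_v|$. There is an integer flow with net outflow $\delta_v$ at each $v$ and at most $R$ units on each edge.*

*Proof.* For $X\subseteq V$ we have $|\sum_{v\in X}\delta_v|\le R\min(|X|,|V\setminus X|)$. This is at most $R$ times the number of edges leaving $X$. Apply the integral max-flow min-cut theorem. ∎

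**Lemma 4 (pruning).** *Let $H$ be as in (E1), with vertex set $V$, and let $A\subseteq V$ have size at most $N/(10\Delta)$. There is $V'\subseteq V\setminus A$ such that $|V\setminus V'|\le(\Delta+1)|A|$ and $H[V']$ has expansion $1$.*

*Proof.* Choose a maximal $X\subseteq V\setminus A$ such that $|X|\le3N/5$ and at most $|X|$ edges join $X$ to $V'=V\setminus(A\cup X)$. At least $3\min(|X|,N-|X|)\ge2|X|$ edges leave $X$, so at least $|X|$ go to $A$. Hence $|X|\le\Delta|A|\le N/10$.

If some $X'\subseteq V'$ with $|X'|\le|V'|/2$ had fewer than $|X'|$ edges to $V'\setminus X'$, then $X\cup X'$ would contradict maximality. ∎

**Primes.** Baker, Harman and Pintz [2] proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$.

## 3. Splitting into a bounded number of parts

**Lemma 5.** *Fix an integer $w\ge2$. Let $M$ be sufficiently large and let $0\le\Lambda\le\log M$. Let $r_1,\dots,r_w\in[M/2,M]$ be integers, and let $W$ be a set of size $\sum r_i$. There is a random family $\mathcal S$ of at most*
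$$M^{\theta_w}e^{8\Lambda}(\log M)^{O_w(1)}$$
*subsets of $W$ with the following property.*

*Fix any colouring $f$ of $W$ whose mean $\mu=f(W)/|W|$ satisfies $|\mu|\le1/2$. With probability at least $1-e^{-\log^2M}$, for all integers $y_i\equiv r_i\pmod2$ satisfying*
$$\sum_i y_i=f(W),\qquad\sum_i(y_i-\mu r_i)^2\le\Lambda M,$$
*there is a partition of $W$ into $W_1,\dots,W_w\in\mathcal S$ with $|W_i|=r_i$ and $f(W_i)=y_i$.*

*Proof.* In this proof, $\lesssim$ and $\gtrsim$ hide factors $(\log M)^{O_w(1)}$. Put
$$c=\left\lceil\frac{(w-1)\log M}{2w\log w}\right\rceil,\qquad s=\left\lfloor \frac M{2c}\right\rfloor,$$
so that $w^{wc}=\Theta_w(M^{(w-1)/2})$ and $s\gtrsim M$.

Partition $W$ into $wc$ *atoms* of size $s$ and sets $R_1,\dots,R_w$ with $|R_i|=r_i-cs$. Let $\Sigma$ be the set of maps from the atoms to $[w]$ that take each value exactly $c$ times. Then
$$|\Sigma|\ge w^{wc}/(wc+1)^w\gtrsim M^{(w-1)/2}.$$
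For $\sigma\in\Sigma$, let $W_i^\sigma$ be the union of $R_i$ and the atoms in $\sigma^{-1}(i)$. The family $\mathcal S_0$ of all these sets has size at most
$$w\binom{wc}{c}\le w\,e^{wc\,h(1/w)}=O_w(M^{\theta_w}).$$

Fix $f$ and the $y_i$. Let $\tilde f$ be a colouring by independent signs of mean $\mu$. Let $Z$ count the maps $\sigma\in\Sigma$ with $\tilde f(W_i^\sigma)=y_i$ for all $i$. For large $M$ we have $|y_i|\le r_i$, so (1) gives
$$\mathbb EZ\ge|\Sigma|\,(2M)^{-w/2}e^{-4\Lambda}.$$

For $\sigma,\tau\in\Sigma$, form a bipartite multigraph on two copies of $[w]$, with an edge $(\sigma(a),\tau(a))$ for each atom $a$. Suppose it has $\kappa$ components. Choose a spanning forest, which has $2w-\kappa$ edges, and condition on all signs outside the atoms of this forest.

For both $\sigma$ and $\tau$ to be counted, the sum of $\tilde f(a)$ over the forest edges at each vertex must take a prescribed value. Removing leaves one at a time shows that this determines $\tilde f(a)$ on every forest edge. By (1), both maps are counted with probability $\lesssim M^{-(2w-\kappa)/2}$.

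The multigraph is $c$-regular, so each component has equally many vertices on the two sides. Call these numbers $w_1,\dots,w_\kappa$. Given $\sigma$ and the partition of the vertices into components, there are at most $\prod_jw_j^{w_jc}$ choices for $\tau$. By convexity, $x\log x\le\frac{x-1}{w-1}\,w\log w$ on $[1,w]$. Therefore
$$\prod_jw_j^{w_jc}\le(w^{wc})^{(w-\kappa)/(w-1)}=O_w(M^{(w-\kappa)/2}).$$
There are $O_w(1)$ partitions into components, so $\mathbb EZ^2\lesssim|\Sigma|M^{-w/2}$. It follows that
$$\Pr(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\gtrsim M^{-1/2}e^{-8\Lambda}.$$

The event $Z>0$ implies $\tilde f(W)=f(W)$, which has probability $O(M^{-1/2})$. Conditioned on the latter event, $\tilde f$ is a uniform rearrangement of $f$. So a uniformly permuted copy of $\mathcal S_0$ contains the required partition for $f$ with probability $\gtrsim e^{-8\Lambda}$.

Let $\mathcal S$ be the union of $\lceil e^{8\Lambda}(\log M)^C\rceil$ independent copies, with $C=C(w)$ large. A union bound over the at most $(2M+1)^w$ vectors $(y_i)$ completes the proof. ∎

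## 4. The block construction

Put $K=\Delta+10$.

**Proposition 6.** *For every $\varepsilon>0$ there is an integer $w\ge2$ such that the following holds for all sufficiently large even $M$.*

*Let $H$ be a loopless multigraph on $V$ of maximum degree at most $\Delta$. Let $(U_v)_{v\in V}$ be disjoint sets, called blocks, each of size $wM$ or $(w+1)M$. One can declare some colourings of each block good, and choose families $\mathcal T_v$ of $M$-sets, such that:*

1. *$|\mathcal T_v|\le M^{1/2+\varepsilon}$, and every member of $\mathcal T_v$ lies in the union of $U_v$ and the neighbouring blocks.*
2. *All but at most an $M^{-K}$ fraction of the colourings of each block are good.*
3. *Suppose $V'\subseteq V$ and $H[V']$ has expansion $1$. Then $\bigcup_v\mathcal T_v$ handles every balanced colouring of $\bigcup_{v\in V'}U_v$ that is good on each of these blocks.*

*Proof.* Let $k$ be a large integer depending on $\varepsilon$. Put $w=k^3$ and $L=\log M$, and take $M$ large in terms of $k$. **All constants in $O(\cdot)$ and $\Omega(\cdot)$ in this proof are independent of $k$.**

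**Layout of a block.** Define
$$s_i=\begin{cases}4\lfloor M^{i/k}/4\rfloor,&1\le i<k,\\ 4\lfloor M/(4k)\rfloor,&k\le i\le w,\\ 0,&i=w+1,\end{cases}\qquad r_i=M-\Delta s_i.$$
Then $s_i\le M/k$, and each $r_i$ is even and lies in $[M/2,M]$.

Consider a block $U$ of size $w'M$, where $w'\in\{w,w+1\}$. Give it $\Delta$ disjoint *slots*, each consisting of disjoint *buckets* $B_1,\dots,B_w$ with $|B_i|=s_i$. The remaining set $W\subseteq U$ has size $\sum_{i\le w'}r_i$. Bucket terms with index $w+1$ are understood to be empty or zero.

For each bucket $B$, choose a list of $\lceil M^{34/k}\rceil$ independent uniform subsets of size $|B|/2$. For $W$, choose a family $\mathcal S$ from Lemma 5, with $w'$ parts and $\Lambda=L/\sqrt k$.

For a half $X$ of a bucket $B$, write $\xi(X)=f(X)-f(B)/2$. Note that $f(X)$ is even and $\xi(X)$ is an integer.

**Good colourings.** Call a colouring $f$ of $U$ good if it satisfies three conditions.

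* **(G1)** $\sum_Bf(B)^2/|B|\le4(K+1)L$, where $B$ ranges over $W$ and all buckets.
* **(G2)** For each bucket, of size $s$ say, and each integer $a$ with $|a|\le\sqrt{sL/k}$, some listed half $X$ satisfies
$$|\xi(X)-a|\le\rho_s:=\max\{1,\sqrt s\,M^{-1/(2k)}\}.$$
* **(G3)** The family $\mathcal S$ contains all the partitions described in Lemma 5 for $f|_W$.

By (2) and Markov's inequality, a uniform colouring violates (G1) with probability at most $2^{(\Delta w+1)/2}M^{-K-1}$.

Now fix $f$ satisfying (G1). Its mean on $W$ and on each bucket has absolute value at most $1/2$. Hence (G3) fails with probability at most $e^{-L^2}$.

For (G2), fix a bucket $B$ of size $s$ and an integer $a$ in the stated range. At least $\rho_s/2$ even integers $y$ satisfy $|y-f(B)/2-a|\le\rho_s$. Each of them has $|y-f(B)/2|\le2\sqrt{sL/k}$. The sum on a uniform half $X$ is distributed as the sum of the first $s/2$ of $s$ independent signs of mean $f(B)/s$, conditioned on their total being $f(B)$. Thus (1) gives
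$$\Pr(f(X)=y)=\Omega\big(s^{-1/2}e^{-8(y-f(B)/2)^2/s}\big)=\Omega(s^{-1/2}M^{-32/k}).$$
One random half therefore works with probability $\Omega(M^{-33/k})$, and the whole list fails with probability at most $\exp(-\Omega(M^{1/k}))$.

Take a union bound over the buckets and the values of $a$, and average over $f$. This shows that we can fix the lists and $\mathcal S$ so that assertion 2 holds.

**The families.** At each vertex $v$, assign distinct slots to the incident edges. The two slots assigned to one edge are *partners*.

A member of $\mathcal T_v$ is any $M$-set formed as follows. Choose an index $i\le w'$ and a member of the family $\mathcal S$ of $U_v$. If $i\le w$, then for each slot of $U_v$ add a set
$$(B_i\setminus X_i)\cup X_i'.\tag{3}$$
Here $X_i$ is a listed half of that slot's bucket $B_i$, and $X'_i$ is either $X_i$ or a listed half of the $i$th bucket of the partner slot. Then
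$$|\mathcal T_v|\le M^{\theta_{w'}+O(1/\sqrt k)}\le M^{1/2+\varepsilon}$$
for large $k$. This proves assertion 1.

**Packets with prescribed sums.** Let $f$ be as in assertion 3, and put $R=\max_{v\in V'}|f(U_v)|$. By (G1) and Cauchy–Schwarz, $R=O(\sqrt{wML})$.

For a vector $z$ of length $w$ or $w+1$, let $\|z\|_*$ be its Euclidean distance from the line of constant vectors. This is a seminorm.

*Claim. For every slot of a block indexed by $V'$ and every even $y$ with $|y|\le R$, there are listed halves $X_i\subseteq B_i$ such that*
$$\sum_if(X_i)=y,\qquad\|(\xi(X_i))_i\|_*=O(\sqrt{ML}/k).$$
*The second bound also holds when a zero coordinate is appended.*

We call $(X_i)_i$ a *packet of value $y$*. To prove the claim, we need the $\xi(X_i)$ to sum to $y'=y-\frac12\sum_if(B_i)$. By (G1), $|y'|=O(\sqrt{wML})$. Let $a$ be a nearest integer to $y'/(w-k+1)$. Then $|a|=O(k^{-3/2}\sqrt{ML})$, which is at most $\sqrt{s_wL/k}$ for large $k$.

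For each $i\ge k$, apply (G2) with target $a$. The residual $y'-\sum_{i\ge k}\xi(X_i)$ has absolute value at most $2wM^{(k-1)/(2k)}$.

Now process $i=k-1,\dots,1$. Before step $i$, the residual is an integer of absolute value at most $2wM^{i/(2k)}$. This is at most $\sqrt{s_iL/k}$ for large $M$. Apply (G2) with the residual as target. The new residual has absolute value at most $M^{(i-1)/(2k)}$.

The final residual is the even integer $y-\sum_if(X_i)$. It has absolute value at most $1$, so it is zero.

Finally, as $M\to\infty$, we have $\xi(X_i)=a+o(\sqrt M)$ for $k\le i\le w$, and the at most $k$ other coordinates are $o(\sqrt M)$. The distance from the constant vector $a$ is therefore at most $\sqrt k|a|+o(\sqrt M)$. This proves the claim.

**Balancing the blocks.** Apply Lemma 3 to the integers $f(U_v)/2$ on $H[V']$, and double the flow. If an edge carries $y\ge0$ units from $u$ to $v$, take a packet of value $y$ from its slot at $u$ and a packet of value $0$ from its slot at $v$, and exchange them. In every other slot, take a packet of value $0$ and return it to the same slot.

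Each $v\in V'$ now holds a balanced set $W\cup P_1\cup\dots\cup P_{w'}$. Here $P_i$ is the union of the $\Delta$ sets (3), so $|P_i|=\Delta s_i$.

**Splitting the blocks.** Put $y_i=-f(P_i)$. These integers are even and sum to $f(W)$. If $X_i'$ comes from the bucket $B_i'$, the set (3) has sum
$$\tfrac12f(B_i)-\xi(X_i)+\tfrac12f(B_i')+\xi(X_i').$$
By (G1) and $s_i\le M/k$, the vectors $(f(B_i))_i$ and $(f(B'_i))_i$ have Euclidean norm $O(\sqrt{ML/k})$. Together with the claim, this gives $\|(y_i)_i\|_*=O(\sqrt{ML/k})$.

By (G1), the mean $\mu=f(W)/|W|$ is $O(\sqrt{L/(wM)})$. Since $|r_i-M|\le\Delta M/k$, we get $\|(\mu r_i)_i\|_*=O(\sqrt{ML}/k)$.

The vector $(y_i-\mu r_i)_i$ has sum zero, so its Euclidean norm equals its seminorm. Thus, for large $k$,
$$\sum_i(y_i-\mu r_i)^2=O(ML/k)\le\Lambda M.$$
By (G3), $W$ has a partition into $W_i\in\mathcal S$ with $|W_i|=r_i$ and $f(W_i)=y_i$. The sets $W_i\cup P_i$ are balanced members of $\mathcal T_v$. Taken over all $v\in V'$, they form the required partition. ∎

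## 5. The range $d\le m^4$

We prove (A) and (B) in this range. Here $n\le m^5$, so by enlarging $C_\varepsilon$ we may assume that $m$ is large. Let $w$ be given by Proposition 6.

Suppose a random family of $m$-sets handles each fixed balanced colouring with probability at least $1/2$. There are fewer than $2^n$ balanced colourings, so the union of $n$ independent samples is $d$-Galvin with positive probability.

If $d<w^2$, apply Lemma 5 with $d$ parts, $M=r_i=m$, $\Lambda=0$ and $y_i=0$. This gives
$$g(n,d)\le n\,m^{\theta_d}(\log m)^{O_\varepsilon(1)},$$
which implies both (A) and (B).

If $d\ge w^2$, write $d$ as a sum of terms equal to $w$ or $w+1$, and partition $[n]$ into corresponding blocks. Apply Proposition 6 with $M=m$ and with $H$ from (E1). A uniform balanced colouring fails to be good on some block with probability at most $(n+1)d\,m^{-K}\le1/2$. So a uniformly permuted copy of $\bigcup_v\mathcal T_v$ handles each fixed balanced colouring with probability at least $1/2$. Therefore
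$$g(n,d)\le nd\,m^{1/2+\varepsilon}\le n\,m^{9/2+\varepsilon}.$$
Since $\theta_d\ge1/2$, both (A) and (B) follow.

## 6. Balanced sets through a prescribed point

**Proposition 7.** *Let $d\ge m^4$ and let $n$ be sufficiently large. There is a family $\mathcal C$ of $O(nd\log m)$ subsets of $[n]$ of size $m$, and for each $x\in[n]$ an indexed collection of subsets of $[n]\setminus\{x\}$, called the corridors of $x$, such that:*

1. *Each corridor has $O(m\log m)$ points, and each point lies in $O(\log m)$ corridors of $x$.*
2. *For every balanced colouring and every $x$, there are $\Omega(d/m)$ corridors $D$ of $x$ for which some balanced $S\in\mathcal C$ satisfies $x\in S\subseteq D\cup\{x\}$.*

*All implied constants are absolute.*

We call the corridors in assertion 2 *successful*.

*Proof.* Choose a prime $p\in[d-d^{0.525},d]$. Then $p>m$, $p\ge d/2$ and $n-mp\le d$. Identify $mp$ of the points with the grid $\{0,\dots,m-1\}\times\mathbb F_p$, whose first coordinate is the *row*. Two such grids cover $[n]$, so it suffices to treat the points $x=(i_0,y_0)$ of one grid.

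**Petals.** For $b\in\mathbb F_p$, define the *line petal*
$$P_b=\{(i,\,y_0+b(i-i_0)):i\ne i_0\}.$$
These $(m-1)$-sets partition the grid outside the row of $x$. At most $2d$ points other than $x$ remain. Divide them into *extra petals* of size $m-1$, leaving fewer than $m-1$ points over.

Define a graph $G_x$ on the petals. On the line petals use the graph in (E2). Attach each extra petal to a line petal by a pendant edge, with at most four attached to any one line petal.

The graph $G_x$ has expansion $\Omega(1)$. Indeed, consider a cut with at least $a$ vertices on each side. Either it cuts at least $a/2$ pendant edges, or each side contains at least $a/10$ line petals and (E2) applies.

**Walks.** For each edge $PP'$ of $G_x$ we define a *walk* from $P\cup\{x\}$ to $P'\cup\{x\}$. This is a sequence of $m$-sets containing $x$, in which consecutive sets differ by at most one exchange of points. All sets of the walk are put in $\mathcal C$. Their union, with $x$ removed, is the corridor of the edge.

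For a pendant edge, exchange the points of $P$ for those of $P'$ one at a time. Each $x$ has $O(d/m)$ pendant edges, so these walks contribute $O(nd)$ sets in total.

Now consider an edge $P_bP_{b'}$, oriented so that $b'=b+1$ or $b'=b^{-1}$. Put $\ell=\lceil\log_2m\rceil$. For $0\le j\le\ell$, define functions from the rows to $\mathbb F_p$ by
$$\phi_j(i)=bi+(b'-b)(i\bmod2^j),\qquad\psi_j(i)=\phi_j(i)+y_0-\phi_j(i_0).$$
The graph of every $\psi_j$ contains $x$. The graphs of $\psi_0$ and $\psi_\ell$ are $P_b\cup\{x\}$ and $P_{b'}\cup\{x\}$. Pass from $\psi_j$ to $\psi_{j+1}$ by changing the values in rows $0,1,\dots,m-1$, in this order.

These intermediate sets are shared by many points $x$. Writing $\mathrm{bit}_j(i)$ for the coefficient of $2^j$ in the binary expansion of $i$, we have
$$\psi_{j+1}(i)-\psi_j(i)=(b'-b)2^j\big(\mathrm{bit}_j(i)-\mathrm{bit}_j(i_0)\big).$$
So an intermediate set is determined by the pair $(b,b')$, the index $j$, the value $y_0-\phi_j(i_0)$, the bit $\mathrm{bit}_j(i_0)$, and the number of rows already changed. Over all $x$ together, there are at most
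$$2p\cdot\ell\cdot p\cdot2\cdot(m+1)=O(nd\log m)$$
such sets.

**Assertion 1.** Each corridor has at most $(\ell+1)m$ points. Each point lies in at most four corridors of pendant edges.

The other corridors consist of grid points $(i,y)$ with $i\ne i_0$. Such a point lies on the graph of $\psi_j$ exactly when
$$\alpha b+\alpha'b'=y-y_0,$$
where $\alpha'=(i\bmod2^j)-(i_0\bmod2^j)$ and $\alpha+\alpha'=i-i_0\ne0$ in $\mathbb F_p$. For fixed $j$, this equation has at most one solution with $b'=b+1$, and at most two with $bb'=1$. So the point lies in at most $3(\ell+1)$ of these corridors.

**Assertion 2.** Let $f$ be balanced, and let $q\ge p$ be the number of petals. Each petal has an odd sum of absolute value at most $m-1$. The total over all petals has absolute value at most $m$.

If $q_-$ petals have negative sum, then $(q-q_-)-(m-1)q_-\le m$, so $q_-\ge q/m-1$. The same bound holds for the petals with positive sum. By expansion, $\Omega(d/m)$ edges of $G_x$ join petals of opposite signs.

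Along the walk of such an edge, the odd number $f(S\setminus\{x\})$ changes sign, and it changes by at most $2$ at each step. It therefore takes both values $1$ and $-1$. When it equals $-f(x)$, the set $S$ is balanced. ∎

## 7. The range $d\ge m^4$

It suffices to prove (B). In this range its right side is $O_\varepsilon(nd\,m^{1/2+\varepsilon})$, so (A) follows.

Fix $\varepsilon$ and take $w$ from Proposition 6. Let $M_0$ be a large constant depending on $\varepsilon$, and let $M$ be the least multiple of $m$ with $M\ge M_0$. Either $M=m$ or $M<2M_0$. We may assume that $n$ is large in terms of $M_0$, and then $n\ge M^5$.

Until the final count, implied constants may depend on $w$ but not on $M_0$. Fix $\mathcal C$ and the corridors from Proposition 7.

### 7.1 A layout that permits repairs

Partition $[n]$ into $N=\lfloor n/(wM)\rfloor$ blocks $U_v$ of size $wM$ and fewer than $wM$ leftover points. Apply Proposition 6 with a multigraph $H$ on $V$ from (E1). In each block designate $\Delta+1$ points as *ports*.

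Two vertices are *close* if their distance in $H$ is at most $2$, including distance $0$. We use the same word for their blocks and for points in those blocks. Each point is close to $O(M)$ points. Greedily choose a set $V_0$ of $\Omega(N)$ vertices, no two of which are close.

Assign to each $x\in[n]$ a set $\Gamma(x)\subseteq V_0$ of at most four vertices, so that
$$\Big|\bigcup_{x\in X}\Gamma(x)\Big|\ge|X|\qquad\text{whenever }|X|\le n/M^2.\tag{4}$$
This is the usual random construction of a concentrator. With four independent uniform choices for each $x$, the probability that (4) fails is at most
$$\sum_{1\le j\le n/M^2}\binom nj\binom{|V_0|}j\Big(\frac j{|V_0|}\Big)^{4j}\le\sum_{1\le j\le n/M^2}\Big(\frac{e^2nj^2}{|V_0|^3}\Big)^j\le\sum_{j\ge1}\big(O(1/M)\big)^j<1.$$

Let $\mathcal T^+$ consist of all $M$-sets $T'$ with the following property. For some $v$ and some $T\in\mathcal T_v$, the symmetric difference $T\triangle T'$ consists of ports of blocks close to $U_v$ and at most one further point $x$. This point must either belong to $T$, or have a vertex of $\Gamma(x)$ within distance $1$ of $v$.

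There are $O(1)$ choices for the set of ports. Each $x$ satisfies the last condition for $O(1)$ vertices $v$. Hence
$$|\mathcal T^+|=O\big(M^{1/2+\varepsilon}(NM+n)\big)=O(nM^{1/2+\varepsilon}).\tag{5}$$

Call a block *safe* for $f$ if every colouring of it that differs from $f$ in at most $\Delta+1$ places is good. Under a uniform colouring the blocks are unsafe independently, each with probability at most
$$M^{-K}(wM+1)^{\Delta+1}\le M^{-8}.$$

### 7.2 A few random copies

Put
$$\beta=\frac n{M^4\log^2M},\qquad J=\lceil2n/\beta\rceil,\qquad t=\left\lceil\frac n{M^2\log^2M}\right\rceil.$$
Take $J$ independent uniformly permuted copies of the whole layout of Section 7.1. The family $\mathcal C$ and the corridors are not permuted. We show that with positive probability both of the following hold.

* **(P1)** For every balanced colouring, some copy has at most $\beta$ unsafe blocks.
* **(P2)** For every copy and every $x$, there is a set $Z_x$ of at most $2t$ points such that no corridor of $x$ avoiding $Z_x$ contains two distinct close points.

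For (P1), fix a balanced colouring. A given copy has more than $\beta$ unsafe blocks with probability at most
$$(n+1)\big(eNM^{-8}/\beta\big)^{\lceil\beta\rceil}\le(n+1)4^{-\beta}\le2^{-\beta},$$
where we used $\beta\ge n^{1/5}/\log^2n$. So (P1) fails with probability at most $2^n2^{-\beta J}\le2^{-n}$.

For (P2), fix $x$ and a copy. By Proposition 7, $O(nM\log^2M)$ pairs of points lie in a common corridor of $x$. Any $t$ prescribed disjoint pairs are all close with probability at most $(O(M/n))^t$, as one sees by exposing their positions one at a time. So the probability that some $t$ disjoint pairs of this kind are all close is at most
$$\big(O(M^2\log^2M)/t\big)^t\le2^{-t},$$
where we used $t\ge M^3/\log^2M$.

If there are no such $t$ pairs, take $Z_x$ to be the union of a maximal disjoint collection of close pairs of this kind. Since $t\ge n^{3/5}/\log^2n$, property (P2) fails with probability at most $nJ2^{-t}=o(1)$.

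Fix copies satisfying (P1) and (P2).

### 7.3 Handling an arbitrary colouring

Let $f$ be a balanced colouring of $[n]$, and work in a copy given by (P1). We partition $[n]$ into balanced members of $\mathcal C\cup\mathcal T^+$.

**Step 1: discard blocks.** Since $\beta\le N/(10\Delta)$, Lemma 4 gives a set $V'$ indexing only safe blocks, such that $H[V']$ has expansion $1$ and $|V\setminus V'|=O(\beta)$. Put
$$U'=\bigcup_{v\in V'}U_v,\qquad E=[n]\setminus U'.$$
Then $|E|=O(M\beta)\le n/M^2$. Also $m$ divides $|E|$, and $|E|/m\ge|V\setminus V'|$.

By (4) and Hall's theorem, there is an injection $\eta:E\to V_0$ with $\eta(x)\in\Gamma(x)$. At most $|V\setminus V'|$ points are mapped outside $V'$. Choose $E_0\subseteq E$ of size exactly $|E|/m$ containing all of them.

Call each $x\in E\setminus E_0$ a *guest*, and call $U_{\eta(x)}$ its *host*. All hosts are indexed by $V'$.

**Step 2: cover $E_0$.** For each $x\in E_0$ in turn, we choose a balanced set $S_x\in\mathcal C$ containing $x$. The other points of $S_x$ are called *holes*. We take $S_x$ from a successful corridor of $x$ that avoids:

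* the set $E\cup Z_x$;
* every block close to a host;
* every block close to a block containing an earlier hole.

There are at most $|E|$ hosts and at most $|E|$ holes. So the number of points to avoid is
$$O(M|E|+t)=O\big(n/(M^2\log^2M)\big).$$
By Proposition 7, these points meet $O(n/(M^2\log M))$ corridors of $x$, whereas $\Omega(n/M^2)$ corridors are successful. The choice is therefore possible when $M_0$ is large.

The sets $S_x$ are disjoint, and all holes lie in $U'$. By (P2) and our choices, no two holes are close, and no hole lies in a block close to a host. Distinct guests have distinct hosts, and these hosts are not close because they are indexed by $V_0$. Finally, the number of holes is $(m-1)|E_0|$, which equals the number of guests.

**Step 3: fill the holes.** For $v\in V'$, put $\delta_v=1$ if $U_v$ is a host, $\delta_v=-1$ if it contains a hole, and $\delta_v=0$ otherwise. Lemma 3 gives an integer flow on $H[V']$ with these net outflows and at most one unit on each edge.

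Remove the holes and send every guest to its host. For each unit of flow from $u$ to $v$, send a port of $U_u$ to $U_v$. Each block has $\Delta+1$ ports, so we may use distinct ports that are not holes.

At every block, the number of arriving points equals the number of vacated positions, and this number is at most $\Delta+1$. Match the vacated positions to the arriving points within each block, and fix all other positions. This defines a bijection
$$\iota:U'\longrightarrow[n]\setminus\bigcup_{x\in E_0}S_x.$$

**Step 4: partition the rest.** The colouring $f\circ\iota$ of $U'$ is balanced, because $f$ and all the sets $S_x$ are balanced. It differs from $f$ in at most $\Delta+1$ places in each block, so it is good on every block of $U'$. By Proposition 6, $U'$ has a partition into members of $\bigcup_v\mathcal T_v$ that are balanced for $f\circ\iota$. Their images under $\iota$ are balanced for $f$. Together with the sets $S_x$, these images partition $[n]$.

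It remains to check that $\iota(T)\in\mathcal T^+$ for each part $T\in\mathcal T_v$. The set $T$ lies in blocks within distance $1$ of $v$. These blocks are pairwise close, so together they account for at most one hole or guest. Every port leaving or entering them comes from a block within distance $2$ of $v$. Thus $T\triangle\iota(T)$ has the form required in the definition of $\mathcal T^+$.

### 7.4 The final count

Let $\mathcal F$ consist of $\mathcal C$ and all $m$-subsets of members of the $J$ copies of $\mathcal T^+$. Since $m$ is even and divides $M$, every balanced $M$-set splits into balanced $m$-sets. So $\mathcal F$ is $d$-Galvin.

Either $M=m$ or $M<2M_0$, so $\binom Mm=O_\varepsilon(1)$ and $M=O_\varepsilon(m)$. By (5),
$$|\mathcal F|=O_\varepsilon\big(nd\log m+JnM^{1/2+\varepsilon}\big)=O_\varepsilon\big(nd\log m+n\,m^{9/2+2\varepsilon}\big).$$
Replacing $\varepsilon$ by $\varepsilon/2$ proves (B).

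## 8. Completion of the proofs

**The lower bound.** We use the following theorem of [11]. If a family of proper nonempty subsets of $[n]$ has a balanced member for every balanced colouring, then it has at least $n/2-o(n)$ members.

Let $\mathcal F$ be $d$-Galvin. For each $x\in[n]$, the members of $\mathcal F$ containing $x$ form such a family, because some part of every balanced partition contains $x$. Summing over $x$ gives $m|\mathcal F|\ge n(n/2-o(n))$. Hence $|\mathcal F|\ge(\frac12-o(1))nd$.

**The exponents.** We have
$$\theta_d=\frac{d-1}{2d}\left(1+\frac{(d-1)\log\frac d{d-1}}{\log d}\right),$$
so $\theta_d\to1/2$. The inequality $\theta_d\ge1/2$ is equivalent to $(1+\frac1{d-1})^{(d-1)^2}\ge d$, which follows from Bernoulli's inequality. This completes the proof of Theorem 1.

The function $\log x-3(x-1)/(x+3)$ vanishes at $1$ and has derivative $(x-3)^2/(x(x+3)^2)$. It is therefore positive for $x>1$. Since $(d-1)\log\frac d{d-1}\le1$, we obtain
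$$\theta_d<\frac{d-1}{2d}\left(1+\frac{d+3}{3(d-1)}\right)=\frac23.$$
Together with $\theta_d\to1/2$, this shows that $\sup_d\theta_d<2/3$.

**Proof of Corollary 2.** With a sufficiently small fixed $\varepsilon$, bound (A) gives $g(n,d)=O(nd\,m^{2/3})=O(n^{5/3}d^{1/3})$. This is $O(n^2)$, and the lower bound at $d=n/2$ is $\Omega(n^2)$. Part 2 follows from (A) and $\theta_d\to1/2$.

For part 3, we may assume $\gamma<1$. If $d\ge n^\gamma$, then $d\ge m^{\gamma/(1-\gamma)}$, and $\gamma/(1-\gamma)>9/2$. For small $\varepsilon$, the term $n\,m^{9/2+\varepsilon}$ in (B) is therefore at most $nd$. ∎

## 9. What remains open

For small $d$ a polynomial gap remains. For fixed $d\ge3$, our bounds are $\Omega(n)$ and $n^{1+\theta_d+o(1)}$.

The exponent $\theta_d$ is, however, optimal for families that handle *half* of the balanced colourings, which is the intermediate problem considered in [8]. Lemma 5 gives such families of size $n^{\theta_d+o(1)}$. For the converse we use a theorem of Ivanisvili [12], extending Kane and Tao [13]: in a finite family $\mathcal X$ of sets, at most $|\mathcal X|^{\log d/h(1/d)}$ tuples of $d-1$ disjoint members have their union in $\mathcal X$.

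Apply this to $\mathcal F$ together with the complements of its members. It shows that $\mathcal F$ contains at most $(2|\mathcal F|)^{\log d/h(1/d)}$ partitions of $[n]$. Each partition is balanced for an $O_d(n^{-(d-1)/2})$ fraction of the balanced colourings. Handling half of them therefore forces $|\mathcal F|=\Omega_d(n^{\theta_d})$. So for fixed $d$, the exponent in (A) cannot be lowered by finding a smaller family of this kind and taking $n$ copies of it.
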